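\documentclass[12pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem*{theorem-M}{Main Theorem}
\newtheorem*{corollary-B}{Corollary for Classical Shifts}
\newtheorem*{theorem-C}{Collateral Theorem}
\newtheorem*{theorem-H}{Finite Alphabet Theorem}
\newtheorem*{theorem-F}{Coercive Version}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\CC}{\mathcal C}
\newcommand{\GG}{\mathcal G}
\newcommand{\BB}{\mathcal B}
\newcommand{\AAA}{\mathcal A}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\lev}{lev}
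\DeclareMathOperator{\dep}{dep}

\title{Prevalent periodic optimization for countable Markov shifts via simultaneous coboundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the transitive Markov shifts over countable alphabets for which periodic optimization is typical in the probabilistic sense of Hunt and Ott. If each symbol is visited by only finitely many periodic orbits of each period, then a prevalent locally H\"older continuous potential has at most one maximizing measure, and this measure is periodic. For every other shift, the countable full shift included, the conjecture is false: each compact set of potentials has a translate whose members all have the same unique maximizing measure, and this measure has positive entropy. The counterexample comes from an invariant set on which a whole compact family of potentials consists of Lipschitz coboundaries, up to constants.

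\medskip
\noindent\emph{Keywords}: Coboundary, Countable Markov Shift, Ergodic Optimization, Hunt--Ott Conjecture, Prevalence, Sub-actions.

\medskip
\noindent\emph{Mathematics Subject Classification}: 37A05, 37B10, 28C20.
\end{abstract}

\section{Introduction and Main Results}

Ergodic optimization asks which invariant measures give the largest average to a prescribed potential; see Jenkinson's survey \cite{Jen}. Its guiding expectation is that, for a chaotic system, the answer is usually a periodic orbit. The word ``usually'' has been given two meanings. Hunt and Ott \cite{HO} conjectured that periodic optimization occurs with probability one, and Yuan and Hunt \cite{YH} that it is topologically generic. Bochi \cite{Boc} formulated the broader principle that typical maximizing measures have low complexity, for instance zero entropy.

For compact expanding systems the topological question was settled first. After the work of Contreras, Lopes and Thieullen \cite{CLT} and the zero entropy theorem of Morris \cite{Mor08}, Contreras \cite{Con} proved that a generic Lipschitz potential is maximized by a single periodic orbit. Huang, Lian, Ma, Xu and Zhang \cite{HLMXZ} extended this to uniformly hyperbolic systems. The probabilistic question, phrased in terms of prevalence, took longer. Bochi and Zhang \cite{BZ} and Ding, Li and Zhang \cite{DLZ} treated potentials with rapidly decaying variations, and Gao, Shen and Zhang \cite{GSZ} treated analytic expanding circle maps. Very recently, Hao, Koval and Li \cite{HKL} proved the conjecture for Lipschitz potentials on subshifts of finite type. Typical periodic optimization is known to fail for certain subshifts that are not Markov \cite{HJXZ1,HJXZ2}.

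Over countable alphabets, the early literature concentrated on conditions under which maximizing measures exist and use finitely many symbols \cite{JMU,BG,BF}. Garibaldi and Gomes \cite{GG} then obtained a typicality result. They showed that a locally H\"older continuous potential whose Aubry set contains a non-empty compact invariant set can be approximated by potentials having no maximizing measure other than, possibly, a single periodic one. We are not aware of an earlier treatment of the Hunt--Ott conjecture for countable Markov shifts. The present paper decides it for every transitive one. The answer depends on the transition graph, and it is negative for the full shift.

Let $\Sigma\subset\Z_+^{\Z_+}$ be the one-sided Markov shift defined by a zero-one transition matrix, and let $\sigma$ be the shift map. We always suppose that $(\Sigma,\sigma)$ is topologically transitive, so that any symbol can be joined to any other by an admissible word. Fix $\lambda\in(0,1)$ and put $d(x,y)=\lambda^\ell$, where $\ell$ is the first index with $x_\ell\neq y_\ell$. We write $[w]$ for the cylinder of a word $w$, and $S_n$ for Birkhoff sums.

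A \emph{potential} is a continuous function $A:\Sigma\to\R$ that is bounded above. It is \emph{locally H\"older continuous} if, for some constant $C$,
\[
\Var_\ell(A):=\sup\{A(x)-A(y): d(x,y)\le\lambda^\ell\}\le C\lambda^\ell\qquad\text{for all }\ell\ge1 .
\]
The bounded locally H\"older continuous potentials are exactly the bounded Lipschitz functions. They form a Banach space $\HH$ under the norm $\|g\|=\|g\|_\infty+\Lip(g)$. We set
\[
\beta(A)=\sup\Big\{\int A\,d\mu:\ \mu\text{ is a $\sigma$-invariant probability}\Big\}.
\]
This number is finite. An invariant probability that attains it is called \emph{maximizing}; there need not be one.

We use the notion of ``almost every'' due to Hunt, Sauer and Yorke \cite{HSY}.

\begin{definition}[Prevalence]
A Borel subset $E$ of a Banach space is \emph{shy} if some compactly supported Borel probability gives measure zero to every translate of $E$. Subsets of shy Borel sets are also called shy. A set is \emph{prevalent} if its complement is shy.
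\end{definition}

A countable union of shy sets is shy \cite{HSY}. Directly from the definition, a set that contains a translate of every compact set is not shy.

The dividing line in our theorem is the following condition. We keep the name it has in \cite{GG}; it is the $\mathcal F$-property of Iommi and Velozo \cite{IV}.

\begin{definition}[Finite cyclic predecessor assumption]
The shift $\Sigma$ satisfies the \emph{finite cyclic predecessor assumption} if, for each symbol $a$ and each $p\ge1$, only finitely many periodic orbits of period $p$ meet $[a]$.
\end{definition}

\begin{theorem-M}
Let $(\Sigma,\sigma)$ be a topologically transitive Markov shift on a countable alphabet.
\begin{enumerate}
\item[(i)] Suppose that $\Sigma$ satisfies the finite cyclic predecessor assumption, and let $A$ be a locally H\"older continuous potential. Then, for a prevalent $g\in\HH$, the potential $A+g$ has at most one maximizing measure, and any such measure is periodic.
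\item[(ii)] Suppose that $\Sigma$ does not satisfy it. Then there is $c>0$ with the following property. For every $\rho>0$ and every compact set $\CC\sub\{g\in\HH:\|g\|\le\rho\}$, there are $A\in\HH$ with $\|A\|\le c\rho$ and an ergodic probability $\mu$ of positive entropy such that $\mu$ is the unique maximizing measure of $A+g$ for all $g\in\CC$.
\end{enumerate}
\end{theorem-M}

In case (ii), the potentials with a unique maximizing measure of positive entropy do not form a shy set. Hence three statements about $\Sigma$ are equivalent:
\begin{itemize}
\item the finite cyclic predecessor assumption holds;
\item a prevalent element of $\HH$ has only periodic maximizing measures;
\item a prevalent element of $\HH$ has only maximizing measures of zero entropy.
\end{itemize}
Thus in case (ii) even the low complexity principle fails in its probabilistic form. The failure is not caused by the absence of maximizing measures, and no choice of randomness repairs it. Given any tight random element $g$ of $\HH$ and any $\varepsilon>0$, there is a deterministic $A$ such that, with probability at least $1-\varepsilon$, one fixed measure of positive entropy is the only maximizer of $A+g$.

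The standard classes of countable Markov shifts fall on both sides of the dichotomy. Recall that $\Sigma$ has \emph{big images and preimages} if some finite set of symbols contains a predecessor and a successor of every symbol.

\begin{corollary-B}
Let $\Sigma$ be a topologically transitive Markov shift. If $\Sigma$ is locally compact or has finite Gurevich entropy, then conclusion (i) of the Main Theorem holds. If $\Sigma$ has infinitely many symbols and big images and preimages, in particular if it is the countable full shift, then conclusion (ii) holds.
\end{corollary-B}

For item (i), we prove that the maximizing measures of a prevalent potential use finitely many symbols, and we then invoke the theorem of \cite{HKL}. Item (ii) does not depend on that theorem and is the main work of the paper. Recall that a \emph{sub-action} for $A$ is a continuous function $w$ with $A+w\circ\sigma-w\le\beta(A)$. The following result provides sub-actions for an entire family of potentials at once, all with the same set of equality.

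\begin{theorem-C}
Let $\Sigma$ be a topologically transitive Markov shift that does not satisfy the finite cyclic predecessor assumption. There is $c_0>0$ with the following property. Let $\CC$ be a subset of the unit ball of $\HH$ that is totally bounded for the supremum norm. Then there is a closed invariant set $K\subset\Sigma$ such that
\begin{enumerate}
\item[(a)] $K$ carries exactly one invariant probability, and this probability has positive entropy;
\item[(b)] for each $g\in\CC$ there are $\beta\in\R$ and $u\in\HH$, with $\|u\|\le c_0$, such that
\[
g=\beta+u\circ\sigma-u\qquad\text{on }K .
\]
\end{enumerate}
\end{theorem-C}

Only uniform total boundedness is required here, and the same is true in item (ii) of the Main Theorem. For example, code the Gauss map by the countable full shift and take $\lambda=2^{-\alpha}$. The unit ball of the $\alpha$-H\"older functions on $[0,1]$ becomes a bounded and uniformly totally bounded subset of $\HH$. So some element of $\HH$ has a maximizing measure of positive entropy that survives every small $\alpha$-H\"older perturbation on $[0,1]$.

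The idea behind the construction is the following. By Ramsey's theorem, there are infinitely many letters that the functions of $\CC$ can hardly tell apart, except through their relative order. The metric, however, keeps these letters at distance one from each other. We use them as \emph{addresses}: each of them records a very long stretch of a hidden binary sequence. Two points of $K$ that agree on a short window must then have the same hidden sequence on a far longer one. The hidden sequence is built from blocks with identical statistics, so that complete blocks contribute nothing to the cohomological equation. Blocks with controlled statistics are a classical way to obtain uniquely ergodic systems of positive entropy \cite{HK,Gri}. Subtracting the distance to an invariant set, and using Lipschitz cohomology on that set to obtain stability, is also the strategy of \cite{HJXZ2} for Sturmian sets in beta-shifts.

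Section~\ref{sec-blocks} builds the hidden system and its coding by addresses. Section~\ref{sec-cob} solves the cohomological equation; the Collateral Theorem appears there as Theorem~\ref{thm-collateral}. Section~\ref{sec-main} contains the proofs of the Main Theorem and of its corollary. Appendix~A shows that, for coercive potentials, periodic optimization is prevalent on every transitive shift.

\section{Balanced Blocks and Addresses}\label{sec-blocks}

Until Subsection~\ref{sub-subaction} we work on the full shift $X=\N^{\Z_+}$. We fix $\theta\in(0,1)$ and use the metric $d_\theta(\xi,\xi')=\theta^\ell$, where $\ell$ is the first index of disagreement. We also fix a family $\GG$ of functions on $X$ such that
\begin{equation}\label{eq-family}
\|G\|_\infty\le1\ \text{ and }\ \Lip(G)\le1\ \text{ for all }G\in\GG,\qquad \GG\text{ is totally bounded for }\|\cdot\|_\infty .
\end{equation}

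\subsection{Fundamental Facts}

Nothing in this subsection depends on $\GG$. Let $q$ be a power of two with $\theta^q\le\theta/8$, and let $D=16q$. For a large power of two $N\ge8$, put
\[
L_k=2^{N2^k}\quad(k\ge0),\qquad R_k=qN2^k=q\log_2L_k\quad(k\ge1).
\]
We take $N$ so large that $D\le L_0$ and $10R_k\le L_k$ for all $k\ge1$; Lemma~\ref{lem-entropy} adds one more condition. All these numbers are powers of two. Hence $D\mid R_k\mid L_k$, and $L_{k+1}=L_k^2$. Set
\[
\tau_k=\theta^{2^{k+1}},\qquad \eta_k=3\theta^{R_k}.
\]
Since $\theta^{R_k}\le(\theta/8)^{N2^k}\le\tau_kL_k^{-3}$, we have
\begin{equation}\label{eq-eta}
L_{k+1}\,\eta_k\le\tau_k .
\end{equation}

Let $\Z_2\supset\Z$ be the ring of $2$-adic integers. The \emph{level} and the \emph{depth} of a non-zero $z\in\Z_2$ are
\[
\lev(z)=\min\{i\ge1:2^i\nmid z\},\qquad \dep(z)=\#\{i\ge1:L_i\mid z\}.
\]
Thus $L_i\mid z$ if and only if $\dep(z)\ge i$.

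Let $k\ge1$, and let $b=b_0\cdots b_{L_k-1}$ be a binary word. A position $t$ is \emph{interior} if $2R_k\le t\le L_k-3R_k$. Denote by $t^*$ the least multiple of $R_k$ with $t^*\ge t$. The \emph{profile} of $b$ at an interior position $t$ is the triple
\[
\big(\,t\bmod R_k,\ \ \dep(t^*),\ \ b[t-2R_k,t+3R_k)\,\big),
\]
where $b[s,s')$ stands for $b_s\cdots b_{s'-1}$. Call two words of length $L_k$ \emph{equivalent} if they have the same first $5R_k$ letters, the same last $5R_k$ letters, and the same number of occurrences of each profile.

\begin{definition}[Blocks]
Let $\BB_0$ be the set of binary words of length $L_0$ that vanish at all positions not divisible by $D$. For $k\ge1$, let $\BB_k$ be a largest equivalence class among the concatenations of $L_{k-1}$ words of $\BB_{k-1}$.
\end{definition}

\begin{lemma}\label{lem-entropy}
If $N$ is large enough, then $L_k^{-1}\log\#\BB_k\ge(\log2)/(2D)$ for all $k$.
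\end{lemma}

\begin{proof}
Write $h_k=L_k^{-1}\log\#\BB_k$, so that $h_0=(\log2)/D$. All the words considered vanish off the multiples of $D$. A window of length $5R_k$ whose position is known modulo $R_k$ can therefore be filled in at most $2^{5R_k/D}\le L_k^{1/3}$ ways. At interior positions we have $0\le\dep(t^*)<k$. So there are at most $kR_kL_k^{1/3}$ profiles, and at most
\[
L_k\,(L_k+1)^{kR_kL_k^{1/3}}
\]
equivalence classes. Since $k\le\log_2L_k$, it follows that
\[
h_k\ge h_{k-1}-C\,q\,(\log L_k)^3L_k^{-2/3}
\]
for an absolute constant $C$. The sum of these losses over $k\ge1$ tends to zero as $N\to\infty$.
\end{proof}

We fix such an $N$, depending only on $\theta$. On $\Z_2\times\{0,1\}^\Z$ consider the homeomorphism $T(z,\omega)=(z+1,\sigma\omega)$. Define
\[
Y_k=\big\{(z,\omega):\ \omega[t,t+L_k)\in\BB_k\text{ whenever }L_k\mid z+t\big\},\qquad Y=\bigcap_kY_k .
\]
The sets $Y_k$ are compact, non-empty, invariant and decreasing. An interval $[t,t+L_k)$ with $L_k\mid z+t$ will be called a \emph{$k$-block} of $(z,\omega)$.

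\begin{proposition}\label{prop-Y}
The system $(Y,T)$ has exactly one invariant probability $m$, and $m$ has positive entropy.
\end{proposition}

\begin{proof}
Choose $z$ according to Haar measure, and fill the $k$-blocks independently and uniformly with words of $\BB_k$. This gives an invariant probability on $Y_k$ of entropy $h_k$. Any weak limit of these probabilities is carried by $Y$. The odometer has zero entropy, so the entropy of an invariant measure equals that of its $\omega$-marginal. The latter is upper semicontinuous. By Lemma~\ref{lem-entropy}, the limit has positive entropy.

For uniqueness, let $E$ be a clopen set. For large $k$, whether $(z,\omega)\in E$ depends only on $z\bmod R_k$ and on $\omega[-2R_k,3R_k)$. The number $n_k$ of visits to $E$ at the interior positions of a $k$-block is then determined by the numbers of occurrences of the profiles. It is therefore the same for all $k$-blocks of all points of $Y$. Hence every invariant probability $\nu$ on $Y$ satisfies $|\nu(E)-n_k/L_k|\le5R_k/L_k$, and the right-hand side tends to zero.
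\end{proof}

The set $Y$ projects onto $\Z_2$, and $m$ projects to Haar measure. Consequently
\[
Y'=\{(z,\omega)\in Y:z\notin\Z\}
\]
is invariant under $T$ and $T^{-1}$, and $m(Y')=1$. On $Y'$ the level and the depth of $z+t$ are finite for all $t\in\Z$. We always write $y=(z,\omega)$ and $y'=(z',\omega')$ for points of $Y'$.

\subsection{Indiscernible Letters}

Let $P\subset\N$ be finite. Two words $w,w'$ of the same length are \emph{$P$-similar} if the following two conditions hold:
\begin{itemize}
\item $w_t=w'_t$ whenever one of these two letters belongs to $P$;
\item for all the remaining positions $s,t$, we have $w_s<w_t$ if and only if $w'_s<w'_t$.
\end{itemize}

\begin{lemma}\label{lem-ramsey}
Let $P\subset\N$ be finite, let $I\subset\N\setminus P$ be infinite, and let $R\ge1$ and $\delta>0$. There is an infinite set $I'\subset I$ with the following property. If $\xi,\xi'\in X$ begin with $P$-similar words of length $n\le R$ over $P\cup I'$, then
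\[
|G(\xi)-G(\xi')|\le\delta+2\theta^n\qquad\text{for all }G\in\GG .
\]
\end{lemma}

\begin{proof}
Choose a finite $\delta/4$-net of $\GG$. Partition $X$ into finitely many cells, on each of which every member of the net varies by at most $\delta/2$. Then every $G\in\GG$ varies by at most $\delta$ on each cell. Fix $\xi^\circ\in X$, and colour a word $w$ by the cell that contains $w\xi^\circ$.

There are finitely many $P$-similarity classes of words of length at most $R$. Consider one whose words have $r$ distinct letters outside $P$. Its words over $P\cup I$ correspond bijectively to the $r$-element subsets of $I$. By the infinite Ramsey theorem \cite{Ram}, we can shrink $I$ to an infinite set for which all these words have the same colour. Do this for each class in turn, and call the result $I'$. Finally, if $\xi$ begins with a word $w$ of length $n$, then $|G(\xi)-G(w\xi^\circ)|\le\theta^n$.
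\end{proof}

Put
\[
j(k)=\#\{i\ge1:L_i\le R_k\}.
\]
This tends to infinity with $k$. We construct finite alphabets $\AAA_1,\AAA_2,\ldots$ and infinite sets $I_0\supset I_1\supset\cdots$ by induction, starting from $I_{-1}=\N$.

Suppose that $P_j=\AAA_1\cup\cdots\cup\AAA_j$ and $I_{j-1}$ are known, with $P_0=\emptyset$. Remove from $I_{j-1}$ the elements that do not exceed all the elements of $P_j$. To what remains, apply Lemma~\ref{lem-ramsey} with $P=P_j$, $R=R_k$ and $\delta=\theta^{R_k}$, successively for the finitely many $k$ such that $j(k)=j$. Let $I_j$ be the resulting set, and let $\AAA_{j+1}$ consist of its $L_{j+1}2^{4L_{j+1}+1}$ smallest elements.

By construction, each letter of $\AAA_i$ is smaller than each letter of $\AAA_{i+1}$, and $\AAA_i\subset I_j$ whenever $i>j$. For each $i\geq 1$, fix a bijection
\[
\alpha_i:\{0,\ldots,L_i-1\}\times\{0,1\}^{4L_i+1}\longrightarrow\AAA_i
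\]
such that $\alpha_i(r,w)<\alpha_i(r',w')$ whenever $r<r'$.

\begin{definition}[Address map]
Define $\Phi:Y'\to X$ by
\[
\Phi(z,\omega)_t=\alpha_i\big((z+t)\bmod L_i,\ \omega[t-2L_i,t+2L_i]\big),\qquad\text{where } i=\lev(z+t).
\]
\end{definition}

This is a Borel map, and $\Phi\circ T=\sigma\circ\Phi$.

\begin{lemma}\label{lem-address}
Let $k\ge1$. If $\Phi(y)$ and $\Phi(y')$ have the same first $2^k$ letters, then
\[
z\equiv z'\pmod{L_k}\qquad\text{and}\qquad\omega=\omega'\ \text{ on }[-L_k-2R_k,\,3R_k).
\]
In particular, $\Phi$ is injective. Moreover, $\Phi_*m$ is the only invariant probability on the closure of $\Phi(Y')$.
\end{lemma}

\begin{proof}
Some $s\in[0,2^k)$ satisfies $\lev(z+s)=k$. The letter $\Phi(y)_s=\Phi(y')_s$ belongs to $\AAA_k$. It determines $z\bmod L_k$, and it determines $\omega$ on $[s-2L_k,s+2L_k]$. This interval contains the one in the statement, because $s<R_k$ and $3R_k\le L_k$. Injectivity follows by letting $k\to\infty$.

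The $\Phi$-preimage of a cylinder $[w]$ is the intersection of $Y'$ with a clopen subset of $Y$. By Proposition~\ref{prop-Y}, the averages $\frac1nS_n\one_{[w]}$ converge to $\Phi_*m([w])$ uniformly on $\Phi(Y')$. They are continuous, so they also converge uniformly on its closure. Hence every invariant probability on the closure agrees with $\Phi_*m$ on cylinders.
\end{proof}

\section{Simultaneous Coboundaries}\label{sec-cob}

Fix $G\in\GG$ and write $\hat G=G\circ\Phi$. Birkhoff sums of $\hat G$ are taken with respect to $T$. Define
\[
\gamma_k(J)=\begin{cases}2\theta^{J+2^k}&\text{if }J\ge2^k,\\0&\text{if }J<2^k.\end{cases}
\]
With $\kappa=2/(1-\theta)$, we have
\begin{equation}\label{eq-gamma}
\sum_{J\ge0}\gamma_k(J)=\kappa\,\tau_k .
\end{equation}

We first show that $\hat G$ is almost determined by a profile.

\begin{lemma}\label{lem-compare}
Let $k\ge1$. Suppose that $z\equiv z'\pmod{R_k}$ and that $\omega=\omega'$ on $[-2R_k,3R_k)$. Let $J\in[0,R_k)$ be the integer such that $R_k\mid z+J$.
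\begin{enumerate}
\item[(a)] If $\dep(z+J)=\dep(z'+J)$, then $|\hat G(y)-\hat G(y')|\le\eta_k$.
\item[(b)] If $L_k$ divides both $z+J$ and $z'+J$, then $|\hat G(y)-\hat G(y')|\le\eta_k+\gamma_k(J)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $j=j(k)$. We compare the words formed by the first $R_k$ letters of $\Phi(y)$ and of $\Phi(y')$. A position $t\ne J$ has the same level in both words, and this level is at most $\log_2R_k$. In both words, the level of the position $J$ exceeds $\log_2R_k$, and hence exceeds $j$ and all the other levels.

Suppose that $t$ has level $i\le j$. Then $L_i\mid R_k$ and $[t-2L_i,t+2L_i]\subset[-2R_k,3R_k)$. So the two words have the same letter at $t$, and it lies in $P_j$. All the other letters lie in $I_j$.

Letters of different levels are ordered as their levels are. Now let $s<s'$ be two positions of the same level $i>j$. Neither of them is $J$, and $L_i>R_k$. The residues of $z+s$ and $z+s'$ modulo $L_i$ are therefore distinct. The first is the smaller one, unless $L_i\mid z+t$ for some $t\in(s,s']$, and such a $t$ must equal $J$. Consequently the letters at $s$ and $s'$ are ordered in the same way in both words, except when
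\begin{equation}\label{eq-exception}
s<J<s'\qquad\text{and}\qquad L_i\text{ divides exactly one of }z+J,\ z'+J .
\end{equation}

In case (a) this never happens, so the two words are $P_j$-similar. The choice of $I_j$ gives $|\hat G(y)-\hat G(y')|\le\theta^{R_k}+2\theta^{R_k}=\eta_k$.

In case (b), condition \eqref{eq-exception} forces $i>k$. Both $J-s$ and $s'-J$ are divisible by $2^{i-1}$, so they are at least $2^k$. Thus $J\ge2^k$ and $s'\ge J+2^k$. If $J<2^k$, the two words are again $P_j$-similar. If $J\ge2^k$, their prefixes of length $\min(R_k,J+2^k)$ are $P_j$-similar. In either case the choice of $I_j$ gives the stated bound.
\end{proof}

It follows that all $k$-blocks have almost the same Birkhoff sum.

\begin{lemma}\label{lem-block}
If $k\ge1$ and $L_k$ divides both $z$ and $z'$, then
\[
|S_{L_k}\hat G(y)-S_{L_k}\hat G(y')|\le L_k\eta_k+\kappa\tau_k .
\]
The term $\kappa\tau_k$ can be omitted if $L_{k+1}$ divides neither $z+L_k$ nor $z'+L_k$.
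\end{lemma}

\begin{proof}
The words $\omega[0,L_k)$ and $\omega'[0,L_k)$ are equivalent. So there is a bijection $t\mapsto t'$ between their interior positions that preserves profiles. For interior $t$ we have $0<t^*<L_k$, and therefore $\dep(z+t^*)=\dep(t^*)$. The same holds for $t'$ and $z'$. Lemma~\ref{lem-compare}(a) then gives $|\hat G(T^ty)-\hat G(T^{t'}y')|\le\eta_k$.

We match each non-interior position $t\in[0,L_k)$ with itself. The interval $[t-2R_k,t+3R_k)$ is contained in $[-5R_k,5R_k)$ or in $[L_k-5R_k,L_k+5R_k)$. On these intervals $\omega=\omega'$, because all words of $\BB_k$ share their first and last $5R_k$ letters. So Lemma~\ref{lem-compare} applies to $T^ty$ and $T^ty'$, with $J=t^*-t$. There are three cases.
\begin{itemize}
\item If $0<t^*<L_k$, item (a) bounds the difference by $\eta_k$.
\item If $t^*=0$, then $J=0$, and item (b) bounds it by $\eta_k$.
\item If $t^*=L_k$, item (b) bounds it by $\eta_k+\gamma_k(L_k-t)$.
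\end{itemize}
Summing and using \eqref{eq-gamma} gives the first assertion. Under the additional hypothesis, $z+L_k$ and $z'+L_k$ both have depth $k$, so item (a) applies in the third case as well.
\end{proof}

We can now solve the cohomological equation.

\begin{proposition}\label{prop-cob}
There is a constant $C$, depending only on $\theta$, with the following property. For every $G\in\GG$ there are $b\in[-1,1]$ and $v:Y'\to[-C,C]$ such that
\[
\hat G=b+v\circ T-v\qquad\text{and}\qquad|v(y)-v(y')|\le C\,d_\theta\big(\Phi(y),\Phi(y')\big)\quad\text{for all }y,y'\in Y'.
\]
\end{proposition}

\begin{proof}
\emph{The constant $b$.} For each $k\ge1$, pick $y^{(k)}\in Y'$ whose first coordinate is divisible by $L_{k+1}$, and put $b_k=S_{L_k}\hat G(y^{(k)})/L_k$. Every $(k+1)$-block of a point of $Y'$ is made of $L_k$ consecutive $k$-blocks. By Lemma~\ref{lem-block}, the sum of $\hat G$ over any of these but the last differs from $L_kb_k$ by at most $L_k\eta_k$. For the last one, the difference is at most $L_k\eta_k+\kappa\tau_k$. Applying this to $y^{(k+1)}$ and using \eqref{eq-eta}, we get
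\[
|b_{k+1}-b_k|\le\eta_k+\frac{\kappa\tau_k}{L_{k+1}}\le\frac{(\kappa+1)\tau_k}{L_{k+1}} .
\]
So $b_k$ converges to some $b\in[-1,1]$, and $|b-b_k|\le2(\kappa+1)\tau_k/L_{k+1}$.

\emph{The function $v$.} For $y\in Y'$, let $r\in[0,L_k)$ be the residue of $z$ modulo $L_k$, and set
\[
v_k(y)=\sum_{t=-r}^{-1}\big(\hat G(T^ty)-b\big).
\]
The difference $v_{k+1}(y)-v_k(y)$ is the sum of $\hat G-b$ over fewer than $L_k$ complete $k$-blocks. None of them is the last in its $(k+1)$-block. Hence
\[
|v_{k+1}-v_k|\le L_{k+1}\big(\eta_k+|b-b_k|\big)\le(2\kappa+3)\tau_k .
\]
Thus $v_k$ converges uniformly to a function $v$, and
\begin{equation}\label{eq-tail}
|v-v_k|\le\kappa'\tau_k,\qquad\text{where }\kappa'=\frac{2\kappa+3}{1-\theta}.
\end{equation}
In particular $|v|\le2L_1+\kappa'$. We have $v_k(Ty)-v_k(y)=\hat G(y)-b$ unless $L_k\mid z+1$. Since $z\neq-1$, this equality holds for all large $k$, and it passes to the limit.

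\emph{The Lipschitz bound.} Let $d_\theta(\Phi(y),\Phi(y'))=\theta^n$. For $n\le1$ it suffices to use that $v$ is bounded. Otherwise choose $k\ge1$ with $2^k\le n<2^{k+1}$, so that $\tau_k\le\theta^n$. By Lemma~\ref{lem-address}, $z$ and $z'$ have the same residue $r$ modulo $L_k$, and Lemma~\ref{lem-compare} applies to $T^ty$ and $T^ty'$ for each $t\in[-r,0)$. Let $J=J(t)$ be the integer appearing in that lemma.

If $L_k\nmid z+t+J$, then $z+t+J$ and $z'+t+J$ have the same depth, and item (a) applies. If $L_k\mid z+t+J$, then item (b) applies. In this case either $t=-r$ and $J=0$, or $t+J=L_k-r$. So each positive value of $J$ occurs at most once in this way. By \eqref{eq-eta} and \eqref{eq-gamma},
\[
|v_k(y)-v_k(y')|\le L_k\eta_k+\kappa\tau_k\le(\kappa+1)\tau_k .
\]
Together with \eqref{eq-tail}, this gives $|v(y)-v(y')|\le(2\kappa'+\kappa+1)\theta^n$.
\end{proof}

\subsection{Sub-action}\label{sub-subaction}

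We return to the Markov shift $\Sigma$. A \emph{first return loop} at a symbol $a$ is a word $w$ that begins with $a$, contains no other $a$, and is such that $wa$ is admissible. Every periodic point of $[a]$ is a concatenation of such loops. Hence the finite cyclic predecessor assumption holds if and only if each symbol has finitely many first return loops of each length.

\begin{theorem}\label{thm-collateral}
Suppose that some symbol $a$ has infinitely many first return loops of the same length $p$. Then the conclusion of the Collateral Theorem holds, with $c_0$ depending only on $\lambda$ and $p$.
\end{theorem}

\begin{proof}
Enumerate these loops by $\N$, and let $\pi:X\to\Sigma$ be the concatenation map. It is a homeomorphism onto a closed subset of $[a]$, and $\pi\circ\sigma=\sigma^p\circ\pi$. With $\theta=\lambda^p$, we have
\[
d(\pi\xi,\pi\xi')\le d_\theta(\xi,\xi')\le\theta^{-1}d(\pi\xi,\pi\xi').
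\]
For $g\in\CC$, put $G_g=(\theta/p)\,(S_pg)\circ\pi$. Since $\sigma$ is $\lambda^{-1}$-Lipschitz, the family $\GG=\{G_g:g\in\CC\}$ satisfies \eqref{eq-family}. Let $\Phi$ be the address map associated with it, and define
\[
K_0=\pi\Phi(Y'),\qquad K_1=\bigcup_{i=0}^{p-1}\sigma^i(K_0),\qquad K=\overline{K_1}.
\]
Since $\sigma^p(K_0)=K_0$, the sets $K_1$ and $K$ are invariant.

\emph{Item (a).} In each point of $K$, the symbol $a$ occupies exactly one residue class of positions modulo $p$. So an invariant probability $\nu$ on $K$ gives mass $1/p$ to $[a]$ and is determined by its restriction to $[a]$. This restriction is $\sigma^p$-invariant, and it is carried by $K\cap[a]=\pi\big(\overline{\Phi(Y')}\big)$. By Lemma~\ref{lem-address}, $\nu$ must be
\[
\mu=\frac1p\sum_{i=0}^{p-1}(\sigma^i\pi\Phi)_*m ,
\]
which is indeed an invariant probability on $K$. The system that $\mu$ induces on $[a]$ has constant return time $p$. It is isomorphic to $(Y,T,m)$, because $\pi\Phi$ is an injective Borel map. By Abramov's formula and Proposition~\ref{prop-Y}, $h(\mu)=h(m)/p>0$.

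\emph{Item (b).} Let $b$ and $v$ be given by Proposition~\ref{prop-cob} for $G_g$. Set $\beta=b/\theta$, and define $u_0$ on $K_0$ by $u_0(\pi\Phi(y))=(p/\theta)\,v(y)$. Then
\[
S_p(g-\beta)=u_0\circ\sigma^p-u_0\qquad\text{on }K_0 .
\]
The supremum norm and the Lipschitz constant of $u_0$ are bounded in terms of $\lambda$ and $p$.

For $x\in K_1$, let $r(x)\in[0,p)$ be the first position of $a$ in $x$. Then $\sigma^{r(x)}x\in K_0$, and we set
\[
u(x)=u_0(\sigma^{r(x)}x)-S_{r(x)}(g-\beta)(x).
\]
If $x_0\ne a$, then $r(\sigma x)=r(x)-1$, and so $u(\sigma x)-u(x)=g(x)-\beta$. If $x_0=a$, then $r(\sigma x)=p-1$, and the same identity follows from the equation for $u_0$.

The function $u$ is bounded, and $r$ takes equal values at points that share their first $p$ symbols. Hence $u$ is Lipschitz on $K_1$, with bounds depending only on $\lambda$ and $p$. Extend it to $\Sigma$ with the same supremum norm and the same Lipschitz constant, by McShane's formula followed by truncation. The identity $g=\beta+u\circ\sigma-u$ extends from $K_1$ to $K$ by continuity.
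\end{proof}

\section{Prevalent Periodic Optimization}\label{sec-main}

The negative half of the Main Theorem now follows quickly.

\begin{proof}[Proof of the Main Theorem, item (ii)]
By scaling, we may assume that $\rho=1$. Let $K$ be given by the Collateral Theorem, and let $\mu$ be its invariant probability. Being unique, $\mu$ is ergodic. Put
\[
M=1+c_0(1+\lambda^{-1}),\qquad A=-(M+1)\,d(\cdot,K).
\]
Then $\|A\|\le2(M+1)$. For $g\in\CC$, take $\beta$ and $u$ as in item (b) of that theorem. The function $g-\beta-u\circ\sigma+u$ is $M$-Lipschitz and vanishes on $K$. Therefore
\[
A+g-u\circ\sigma+u\le\beta-d(\cdot,K)\qquad\text{on }\Sigma,
\]
with equality on $K$. Since $u$ is bounded, every invariant probability $\nu$ satisfies
\[
\int(A+g)\,d\nu\le\beta-\int d(\cdot,K)\,d\nu ,
\]
and $\int(A+g)\,d\mu=\beta$. So $\beta(A+g)=\beta$, the function $-u$ is a sub-action, and every maximizing measure is carried by $K$. Thus $\mu$ is the unique maximizing measure of $A+g$.
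\end{proof}

For the positive half we use the following result \cite[Theorem~1.1]{HKL}.

\begin{theorem-H}[Hao, Koval, Li]
Let $\Sigma'$ be a one-sided subshift of finite type with a standard metric, such as $d$ above. In the Banach space of Lipschitz functions on $\Sigma'$, a prevalent function has a unique maximizing measure, and this measure is supported on a periodic orbit.
\end{theorem-H}

We say that a measure \emph{uses finitely many symbols} if it gives positive mass to only finitely many cylinders $[a]$.

\begin{lemma}\label{lem-finite}
Let $\Sigma$ be any transitive Markov shift, and let $A$ be a locally H\"older continuous potential. For a prevalent $g\in\HH$, the potential $A+g$ has at most one maximizing measure that uses finitely many symbols, and any such measure is periodic.
\end{lemma}

\begin{proof}
By transitivity, the alphabet is an increasing union of finite sets, each of which spans a strongly connected subgraph. Let $\Sigma_1\subset\Sigma_2\subset\cdots$ be the corresponding subshifts of finite type. The restriction of $A$ to each $\Sigma_n$ is Lipschitz. Let $E_n$ be a shy Borel set of Lipschitz functions on $\Sigma_n$ that contains all the exceptions to the Finite Alphabet Theorem. Let $m_n$ be a compactly supported probability that vanishes on all translates of $E_n$.

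There is a $1$-Lipschitz retraction $\varrho_n:\Sigma\to\Sigma_n$. Indeed, for each finite prefix of a point of $\Sigma_n$, the empty prefix included, fix one point of $\Sigma_n$ that begins with it. Send $x\notin\Sigma_n$ to the point fixed for the longest such prefix of $x$.

The map $f\mapsto f\circ\varrho_n$ is a bounded linear map into $\HH$, and it is a right inverse of restriction to $\Sigma_n$. The image of $m_n$ under this map has compact support and vanishes on all translates of the Borel set
\[
\{g\in\HH:(A+g)|_{\Sigma_n}\in E_n\}.
\]
So these sets are shy, and so is their union.

Let $g$ lie outside this union. Any two maximizing measures of $A+g$ that use finitely many symbols are carried by a common $\Sigma_n$, and they maximize $(A+g)|_{\Sigma_n}$. They are therefore equal and periodic.
\end{proof}

It remains to exclude measures that use infinitely many symbols. We do this through differentiability of the maximal average, a device familiar from proofs of prevalent uniqueness \cite{Mor21}.

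\begin{lemma}\label{lem-return}
Let $B$ be a locally H\"older continuous potential, and let $\mu$ be an ergodic $B$-maximizing measure. Let $a$ be a symbol with $\mu([a])>0$. If $t\mapsto\beta(B+t\one_{[a]})$ is differentiable at $0$, then the first return time to $[a]$ is essentially bounded with respect to $\mu$.
\end{lemma}

\begin{proof}
Write $\beta=\beta(B)$ and $V=\sum_{\ell\ge1}\Var_\ell(B)$. Suppose that $x$ and $\sigma^nx$ both belong to $[a]$, and let $\bar x$ be the periodic point that repeats $x_0\cdots x_{n-1}$. The points $x$ and $\bar x$ share their first $n+1$ symbols, so
\begin{equation}\label{eq-dist}
|S_nB(x)-S_nB(\bar x)|\le V .
\end{equation}
Since $S_n(B-\beta)(\bar x)\le0$, it follows that $S_n(B-\beta)(x)\le V$.

Let $r$ be the first return time to $[a]$, let $Q$ be the first return map, and let $F=S_r(B-\beta)$. The function
\[
w=\sup_{n\ge0}\ \sum_{i=0}^{n-1}F\circ Q^i
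\]
is defined almost everywhere on $[a]$. It takes values in $[0,V]$ and satisfies $w\ge F+w\circ Q$. Kac's formula gives $\int_{[a]}F\,d\mu=\int(B-\beta)\,d\mu=0$, and $Q$ preserves the restriction of $\mu$ to $[a]$. Hence $w=F+w\circ Q$ almost everywhere. In particular, $F\ge-V$ almost everywhere.

We have $\beta(B+t\one_{[a]})\ge\beta+t\mu([a])$, with equality at $t=0$. So the derivative at $0$ equals $\mu([a])>0$. We can thus fix $t>0$ such that
\[
\delta:=\beta-\beta(B-t\one_{[a]})>0 .
\]
Suppose that $r=n$ on a set of positive measure, and pick $x$ in this set with $F(x)\ge-V$. By \eqref{eq-dist}, $S_n(B-\beta)(\bar x)\ge-2V$. The orbit of $\bar x$ visits $[a]$ once in each period. Therefore
\[
\beta-\delta=\beta(B-t\one_{[a]})\ge\beta-\frac{2V+t}{n},
\]
that is, $n\le(2V+t)/\delta$.
\end{proof}

\begin{proof}[Proof of the Main Theorem, item (i)]
The function $g\mapsto\beta(A+g)$ is convex and continuous on $\HH$. For a symbol $a$, let $Z_a$ be the set of those $g$ for which $t\mapsto\beta(A+g+t\one_{[a]})$ is not differentiable at $0$. This is a Borel set, since the one-sided derivatives are pointwise limits of continuous functions of $g$. It meets each line parallel to $\one_{[a]}$ in a countable set. Lebesgue measure on the segment $\{t\one_{[a]}:0\le t\le1\}$ thus shows that $Z_a$ is shy.

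Take $g$ outside all the sets $Z_a$ and outside the exceptional set of Lemma~\ref{lem-finite}. These conditions define a prevalent set. Let $\mu$ be an ergodic maximizing measure of $A+g$, and choose $a$ with $\mu([a])>0$. By Lemma~\ref{lem-return}, $\mu$-almost every point is, from its first visit to $[a]$ on, a concatenation of first return loops of uniformly bounded length. By the finite cyclic predecessor assumption, there are only finitely many such loops. So $\mu$ uses finitely many symbols.

Lemma~\ref{lem-finite} now shows that $A+g$ has at most one ergodic maximizing measure, and that any such measure is periodic. Almost every ergodic component of a maximizing measure is maximizing, so the proof is complete.
\end{proof}

\begin{proof}[Proof of the Corollary for Classical Shifts]
If $\Sigma$ is locally compact, every symbol has finitely many successors. There are then finitely many admissible words of each length that start at a given symbol. If some symbol has infinitely many loops of one length, then $\Sigma$ contains subshifts of finite type of arbitrarily large entropy, so its Gurevich entropy is infinite. In both cases of the first assertion, therefore, the finite cyclic predecessor assumption holds.

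Suppose now that the alphabet is infinite and that $\Sigma$ has big images and preimages. Then there are symbols $a$ and $a'$ such that $a\,i\,a'$ is admissible for infinitely many symbols $i$. Closing all these words with one fixed path from $a'$ to $a$ gives infinitely many loops of the same length at $a$. So the assumption fails.
\end{proof}

\section*{Appendix A -- The Coercive Case}

The measures of item (ii) of the Main Theorem use infinitely many symbols. This cannot happen if the potential tends to $-\infty$ along the alphabet. A potential $A$ is \emph{coercive} if $\sup A|_{[i]}\to-\infty$ as $i\to\infty$. The next statement is the probabilistic counterpart of the density result of \cite{GG} for such potentials, and it needs no assumption on the loops.

\begin{theorem-F}
Let $(\Sigma,\sigma)$ be a topologically transitive Markov shift on a countable alphabet, and let $A$ be a coercive locally H\"older continuous potential. Then, for a prevalent $g\in\HH$, the potential $A+g$ has exactly one maximizing measure, and this measure is periodic.
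\end{theorem-F}

\begin{proof}
Bissacot and Freire \cite[Theorem~1]{BF} proved that a coercive potential of summable variation on a transitive Markov shift has a maximizing measure, and that all its maximizing measures are supported on a subshift over a finite alphabet. This applies to $A+g$ for every $g\in\HH$. The conclusion follows from Lemma~\ref{lem-finite}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BF} R. Bissacot and R. Freire, On the existence of maximizing measures for irreducible countable Markov shifts: a dynamical proof, \emph{Ergodic Theory Dynam. Systems} 34 (2014), 1103--1115.

\bibitem{BG} R. Bissacot and E. Garibaldi, Weak KAM methods and ergodic optimal problems for countable Markov shifts, \emph{Bull. Braz. Math. Soc.} 41 (2010), 321--338.

\bibitem{Boc} J. Bochi, Ergodic optimization of Birkhoff averages and Lyapunov exponents, \emph{Proceedings of the ICM 2018}; arXiv:1712.01612.

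\bibitem{BZ} J. Bochi and Y. Zhang, Ergodic optimization of prevalent super-continuous functions, \emph{Int. Math. Res. Not.} (2016); arXiv:1501.00961.

\bibitem{Con} G. Contreras, Ground states are generically a periodic orbit, \emph{Invent. Math.} 205 (2016), 383--412.

\bibitem{CLT} G. Contreras, A. O. Lopes and Ph. Thieullen, Lyapunov minimizing measures for expanding maps of the circle, \emph{Ergodic Theory Dynam. Systems} 21 (2001), 1379--1409.

\bibitem{DLZ} J. Ding, Z. Li and Y. Zhang, On the prevalence of the periodicity of maximizing measures, \emph{Adv. Math.} (2024); arXiv:2303.00536.

\bibitem{GSZ} R. Gao, W. Shen and R. Zhang, Typicality of periodic optimization over an expanding circle map, arXiv:2501.10949.

\bibitem{GG} E. Garibaldi and J. T. A. Gomes, Dense periodic optimization for countable Markov shift via Aubry points, arXiv preprint (2024), version of February 2026.

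\bibitem{Gri} C. Grillenberger, Constructions of strictly ergodic systems I. Given entropy, \emph{Z. Wahrsch. Verw. Gebiete} 25 (1973), 323--334.

\bibitem{HK} F. Hahn and Y. Katznelson, On the entropy of uniquely ergodic transformations, \emph{Trans. Amer. Math. Soc.} 126 (1967), 335--360.

\bibitem{HKL} Z. Hao, I. Koval and Z. Li, Prevalence of the periodicity of maximizing measures, arXiv:2611.34744.

\bibitem{HJXZ1} W. Huang, O. Jenkinson, L. Xu and Y. Zhang, Typical periodic optimization for dynamical systems: symbolic dynamics, arXiv:2603.07224.

\bibitem{HJXZ2} W. Huang, O. Jenkinson, L. Xu and Y. Zhang, Beta-shifts without typical periodic optimization, arXiv:2610.03619.

\bibitem{HLMXZ} W. Huang, Z. Lian, X. Ma, L. Xu and Y. Zhang, Ergodic optimization theory for a class of typical maps, \emph{J. Eur. Math. Soc.} (2025).

\bibitem{HO} B. R. Hunt and E. Ott, Optimal periodic orbits of chaotic systems, \emph{Phys. Rev. Lett.} 76 (1996), 2254--2257.

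\bibitem{HSY} B. R. Hunt, T. Sauer and J. A. Yorke, Prevalence: a translation-invariant ``almost every'' on infinite-dimensional spaces, \emph{Bull. Amer. Math. Soc.} 27 (1992), 217--238.

\bibitem{IV} G. Iommi and A. Velozo, The space of invariant measures for countable Markov shifts, \emph{J. Anal. Math.} 143 (2021), 461--501.

\bibitem{Jen} O. Jenkinson, Ergodic optimization in dynamical systems, \emph{Ergodic Theory Dynam. Systems} 39 (2019), 2593--2618.

\bibitem{JMU} O. Jenkinson, R. D. Mauldin and M. Urba\'nski, Ergodic optimization for countable alphabet subshifts of finite type, \emph{Ergodic Theory Dynam. Systems} 26 (2006), 1791--1803.

\bibitem{Mor08} I. D. Morris, Maximizing measures of generic H\"older functions have zero entropy, \emph{Nonlinearity} 21 (2008), 993--1000.

\bibitem{Mor21} I. D. Morris, Prevalent uniqueness in ergodic optimisation, \emph{Proc. Amer. Math. Soc.} 149 (2021), 1631--1639.

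\bibitem{Ram} F. P. Ramsey, On a problem of formal logic, \emph{Proc. London Math. Soc.} 30 (1930), 264--286.

\bibitem{YH} G. Yuan and B. R. Hunt, Optimal orbits of hyperbolic systems, \emph{Nonlinearity} 12 (1999), 1207--1224.

\end{thebibliography}

\end{document}
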